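\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\ko}{\mathit{ko}}
\newcommand{\MF}{\mathit{MF}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\CP}{\mathbb CP^\infty}

\title[Division polynomials and $\tmf_\ast(B\Sigma_3)$]
{The third division polynomial and the $\tmf$ homology of $B\Sigma_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hill's computation of the $3$-local $\tmf$ homology
of $B\Sigma_3$, including the splitting and the hidden extension. The cofiber
of the transfer is described by residues against the third division
polynomial, and its $\tmf$ homology is read off from one short exact sequence
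and one congruence. We also correct the module structure previously stated for
this cofiber.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to reprove Hill's computation of
$\tmf_\ast(B\Sigma_3)$ at the prime $3$ \cite[Theorem 5.1]{Hill}, which appears
below as Theorem \ref{Main}. Hill's model was Mahowald and Milgram's treatment
of $\ko_\ast(\mathbb RP^\infty)$ \cite{MM}: one first computes the homology of
the cofiber $R$ of the transfer $B\Sigma_3\to S^0$, and then divides out by the
bottom cell. To compute $\tmf_\ast(R)$, he uses the Hopf algebra
$\pi_\ast(H\mathbb F_3\wedge_{\tmf}H\mathbb F_3)$, determined jointly with
Henriques. He filters both this Hopf algebra and $H_\ast(R)$, runs the resulting
algebraic spectral sequences to reach an Adams $E_2$ term, and solves extension
problems in the cobar complex. This is the only earlier proof that we know.

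We keep the cofiber $R$ and replace the computation of its homology. Since $R$
is rationally a sphere, one may hope to write down its Adams--Novikov comodule
as a lattice in that of the rational sphere. The lattice turns out to consist of
the residues of $3g(x)\,dx/\psi(x)$, where $g$ is a polynomial and $\psi$ is the
third division polynomial of the Weierstrass cubic. It is therefore a quotient
of one sum of regular representations of the additive group by another, and has
no higher cohomology. The groups $\tmf_\ast(R)$ appear directly as groups of
rational modular forms, with no extensions to solve, and the substitution $t=3x$
gives the denominators. From the literature on $\tmf$ we need only its homotopy,
its Adams--Novikov spectral sequence, and its value on one three-cell complex.

The same calculation shows that the $\tmf_\ast$-module isomorphism
$\tmf_\ast(R)\cong\Z_3[c_4/3,c_6/27]$ stated in \cite[Theorem 4.4]{Hill} does not
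hold as written. Theorem \ref{tmfR} replaces it. The correction leaves Hill's
answer for $B\Sigma_3$ unchanged.

Our treatment of the transfer is classical in nature. It combines the usual
Gysin presentation of the complex bordism of $B\Z/3$ with Quillen's formula for
the transfer \cite{Quillen}, and it parallels Miller's description of the circle
transfer by the reciprocal of a power series \cite{Miller}. Comparison with the
circle is also the method by which Lin, Tominaga and Yamashita study the related
periodic, genuinely $\Z/3$-equivariant theory \cite{LTY}. The idea of obtaining
the splitting in Theorem \ref{Main} from the Adams--Novikov $0$-line is Hill's.

\subsection{Organization of Paper}
The facts that we quote about $\tmf$ are collected in \S\ref{Review}. Section
\ref{Residues} is pure algebra: it defines the lattice of residues and finds its
cohomology. We identify this lattice with the comodule of $R$ in
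\S\ref{Transfer}, and deduce Hill's theorem in \S\ref{BSig}.

\subsection{Conventions and Notation}
Spectra are localized at $3$, and homology is reduced. Our answers are finitely
generated in each degree, so the $3$-complete statements follow by tensoring
with $\Z_3$. We write $B$ for the suspension spectrum of $B\Sigma_3$, and
$\tau\colon B\to S^0$ for the transfer of the universal cover. (The transfer of
the three-sheeted cover differs from it by a unit.) Thus we have a cofiber
sequence
\begin{equation}\label{cofiber}
S^0\to R\to\Sigma B\xrightarrow{\ \partial\ }S^1 .
\end{equation}
The indices $i,j,k$ are nonnegative, and \emph{$i$ is always at most $2$}.
Theorem numbers in \cite{Hill} refer to the arXiv version.

\section{Review of $\tmf$ at the Prime $3$}\label{Review}

Let $A=\Z_{(3)}[a_2,a_4,a_6]$, with $|a_n|=2n$, and consider the cubic
\[y^2=F(x)=x^3+a_2x^2+a_4x+a_6,\qquad |x|=4.\]
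The additive group $\mathbb G_a=\operatorname{Spec}\Z_{(3)}[r]$ acts on $A$ by
replacing $F(x)$ with $F(x+r)$. By a \emph{comodule} we mean a graded comodule
over the resulting Hopf algebroid $(A,A[r])$, that is, a graded $A$-module with a
compatible action of $\mathbb G_a$. Its cohomology $H^\ast$ is the cohomology of
the group scheme $\mathbb G_a$, and we call it \emph{acyclic} if $H^{>0}=0$. We
use three standard results.

\medskip
\noindent\textbf{(A)} \cite[\S5]{Mathew}, together with \cite[Lemma 4.1]{Bauer}.
Let $E=MU\wedge\tmf$. Then $E_\ast$ is a polynomial algebra over $A$ on
generators of positive even degree, finitely many in each degree, and the formal
group of $E$ is that of the cubic. The functor $E_\ast\otimes_A-$ is an
equivalence from comodules to $(E_\ast,MU_\ast E)$-comodules. So a spectrum $X$
has a natural comodule $\cF(X)$ with $E_\ast\otimes_A\cF(X)=E_\ast(X)$, and for
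connective $X$ the Adams--Novikov spectral sequence of $\tmf\wedge X$ is
\[H^\ast\big(\cF(X)\big)\Longrightarrow\tmf_\ast(X).\]
We denote its edge map by $e\colon\tmf_\ast(X)\to H^0(\cF(X))$.

\medskip
\noindent\textbf{(B)} \cite[\S\S3, 5, 6]{Bauer}.
The ring $\MF=H^0(A)$ has $\Z_{(3)}$-basis $\Delta^kc_6^jc_4^i$. The usual
formulas give
\begin{equation}\label{mod3}
c_4\equiv a_2^2,\qquad c_6\equiv-a_2^3,\qquad
\Delta\equiv a_2^2a_4^2-a_4^3-a_2^3a_6\pmod 3 .
\end{equation}
The group $H^1(A)$ is an $\mathbb F_3$-vector space with basis $\Delta^k[r]$. The
image $L$ of $e\colon\tmf_\ast\to\MF$ is spanned by $3\MF$ and all basis
monomials except the $\Delta^k$ with $3\nmid k$. The kernel
$\widehat{\tmf}_\ast$, the subgroup of positive Adams--Novikov filtration, is
$\Z/3$ in degrees
\[3,\ 10,\ 13,\ 20,\ 27,\ 30,\ 37,\ 40\pmod{72}\]
and zero otherwise. In degrees $3$, $10$ and $20$ it is generated by $\alpha$
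(the image of $\alpha_1\in\pi_3S^0$), $\beta$ and $\beta^2$.

\medskip
\noindent\textbf{(C)} \cite[\S4]{Mathew}.
For the complex $C=S^0\cup_{\alpha_1}e^4\cup_{\alpha_1}e^8$ we have
$\tmf\wedge C\simeq\tmf_1(2)$. In particular $\tmf_\ast(C)$ is torsion free.

\section{The Comodule of Residues}\label{Residues}

\subsection{Definition and a Congruence}
Make $A[x]$ a comodule by letting $r$ send $x$ to $x-r$. The Taylor coefficients
\[p=\tfrac12F''(x),\qquad q=F'(x),\qquad s=F(x)\]
are then invariant, and so is the third division polynomial
\[\psi=4ps-q^2=3x^4+4a_2x^3+6a_4x^2+12a_6x+(4a_2a_6-a_4^2).\]
Expanding in descending powers of $x$, define
\[\lambda\colon A[x]\to A\otimes\Q,\qquad
\lambda(g)=\text{the coefficient of $x^{-1}$ in }3g/\psi .\]
This map is $A$-linear and lowers degree by $12$. It is a map of comodules,
because translating $x$ does not change a residue at infinity. It kills
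$\psi A[x]$ and the subcomodule $V=A\{1,x,x^2\}$.

Let $M$ be the image of $\lambda$. It is generated over $A$ by the elements
$h_n=\lambda(x^{n+3})$ of degree $4n$, which satisfy
\begin{equation}\label{hn}
\frac{3x^4}{\psi}=\sum_{n\geq0}h_nx^{-n}=1-\frac{4a_2}{3}x^{-1}+\cdots .
\end{equation}
Put $M_n=Ah_0+\dots+Ah_n$, so that $M_0=A$. All the information that we need
about denominators is in the next lemma.

\begin{lemma}\label{Congruence}
Let $t=3x$ and $g\in A[x]$. Suppose that $3^{n+3}g$ lies in $A[t]$ and is
congruent to $t^3u(t)$ modulo $3A[t]$, where $u\in A[t]$. Then
$3^n\lambda(g)\in A$, and
\[3^n\lambda(g)\equiv u(-a_2)\pmod{3A}.\]
\end{lemma}

\begin{proof}
Since $x^{-1}=3t^{-1}$, the element $3^n\lambda(g)$ is the coefficient of
$t^{-1}$ in $3^{n+3}g/(27\psi)$. The denominator
\[27\psi=t^4+4a_2t^3+18a_4t^2+108a_6t+27(4a_2a_6-a_4^2)\]
is monic in $t$, so this coefficient lies in $A$. Modulo $3$ the fraction is
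$u(t)/(t+a_2)$, whose coefficient of $t^{-1}$ is $u(-a_2)$.
\end{proof}

\begin{lemma}\label{Resolution}
For $n\geq1$ we have $M_n/M_{n-1}\cong\Sigma^{4n}A/3$. Moreover, there is an
exact sequence of comodules
\[0\to\psi A[x]\oplus V\to A[x]\xrightarrow{\ \lambda\ }M\to0 .\]
\end{lemma}

\begin{proof}
Suppose that $\lambda$ kills $g=ax^{n+3}+(\text{lower terms})$, with $n\geq0$ and
$a\neq0$. Then $n\geq1$, since otherwise $\lambda(g)=a$. Lemma \ref{Congruence}
with $u=at^n$ gives $a(-a_2)^n\equiv0\pmod 3$, so $3$ divides $a$. Subtracting
$(a/3)x^{n-1}\psi$ lowers the degree of $g$ in $x$, and by induction
$g\in\psi A[x]+V$. The sum is direct because $\psi$ is a quartic.

We have just seen that $ah_n\in M_{n-1}$ forces $3\mid a$. Conversely
$3h_n\in M_{n-1}$, because $\lambda(x^{n-1}\psi)=0$.
\end{proof}

\subsection{The Cohomology of $M$}
Let $N=H^0(M)$, so that $\MF\subset N\subset\MF\otimes\Q$, and define
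\[\theta_{j,i}=\lambda(s^{j+1}q^i)\in N_{12j+8i},\qquad
f_{j,i}=3^{3j+i}\theta_{j,i}.\]
Note that $\theta_{0,0}=1$.

\begin{prop}\label{Cohomology}
\leavevmode
\begin{enumerate}
\item The comodule $M$ is acyclic.
\item We have $f_{j,i}\in\MF$ and $f_{j,i}\equiv(-1)^ic_6^jc_4^i\pmod{3\MF}$.
Hence the elements $\Delta^kf_{j,i}$ form a $\Z_{(3)}$-basis of $\MF$.
\item The elements $\Delta^k\theta_{j,i}$ form a $\Z_{(3)}$-basis of $N$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $P=\Z_{(3)}[p,q,s]$. The change of variables from $(x,a_2,a_4,a_6)$ to
$(x,p,q,s)$ is triangular, so $A[x]=P[x]$. As $s$ is a monic cubic in $x$, we also
have $V\cong A[x]/(s)=\Z_{(3)}[p,q][x]$. Thus $A[x]$, $\psi A[x]$ and $V$ are
sums of copies of the regular representation $\Z_{(3)}[x]$ of $\mathbb G_a$, and
they are acyclic. By Lemma \ref{Resolution}, $M$ is acyclic and $N=\lambda(P)$.

(2) Both $27s$ and $3q$ lie in $A[t]$, where they are congruent modulo $3$ to
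$t^3$ and $t^2+2a_2t$. Apply Lemma \ref{Congruence} with $n=3j+i$ and
$u=t^{3j}(t^2+2a_2t)^i$. We find that $f_{j,i}\in A$ and, by \eqref{mod3}, that
\[f_{j,i}\equiv(-a_2)^{3j}(-a_2^2)^i\equiv(-1)^ic_6^jc_4^i\pmod{3A}.\]
Now $f_{j,i}$ is invariant and $\MF\cap3A=3\MF$. The last assertion is
Nakayama's lemma.

(3) These elements are independent by (2). By Nakayama's lemma and induction on
degree, it is enough to show that the $\theta_{j,i}$ span $N$ modulo
$J=3N+\Delta N$. Since $A[x]=sA[x]\oplus V$ as comodules, we have
$N=\lambda(P)=\lambda(sP)$. So $N$ is spanned by the elements
$\lambda(p^aq^bs^c)$ with $c\geq1$.

By invariance, a modular form is unchanged when $(a_2,a_4,a_6)$ is replaced by
$(p,q,s)$. Thus \eqref{mod3} gives $c_4\equiv p^2$ and
$\Delta\equiv-q^3-p^2\psi$ modulo $3P$. Since also $\psi\equiv ps-q^2$, every
$g\in P$ satisfies
\begin{equation}\label{rules}
\lambda(psg)\equiv\lambda(q^2g),\quad
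\lambda(q^3g)\equiv-\Delta\lambda(g),\quad
\lambda(p^2g)\equiv c_4\lambda(g)\pmod{3N}.
\end{equation}
The first rule reduces us to monomials with $a=0$ or $c=1$. If $a=0$, we get
$\theta_{c-1,b}$ when $b\leq2$ and an element of $J$ when $b\geq3$. If $c=1$ and
$a,b\geq1$, the first two rules give an element of $J$. There remains
$\lambda(p^as)$ with $a\geq1$. By the third rule, modulo $3N$ this is an
$\MF$-multiple of $\lambda(ps)$ or of $c_4\lambda(s)=c_4$. The former is a
rational modular form of degree $4$, hence zero. The latter lies in $3N$, being a
unit multiple of $f_{0,1}=3\theta_{0,1}$ by (2).
\end{proof}

\section{The $\tmf$ Homology of the Cofiber of the Transfer}\label{Transfer}

The bottom cell $S^0\to R$ is a rational equivalence, so rationalization gives a
map of comodules $\cF(R)\to A\otimes\Q$ that extends the inclusion of $A$.

\begin{lemma}\label{FR}
This map is an isomorphism of $\cF(R)$ onto $M$. Consequently
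$\cF(\Sigma B)=M/A$.
\end{lemma}

\begin{proof}
As $E_\ast$ is faithfully flat over $A$, it suffices to show that
$E_\ast(R)\to E_\ast\otimes\Q$ is injective with image $E_\ast\otimes_AM$.

\emph{The $3$-series.} Since $2$ is invertible, the formal group of the cubic has
a coordinate $z=-x/y+\cdots$ with $x=z^{-2}$. Orient $E$ by this coordinate, and
write $\langle3\rangle(z)=[3](z)/z=\sum d_nz^n$, so that $d_0=3$. Multiplication
by $3$ on the cubic sends $x$ to $\phi(x)/\psi(x)^2$, where $\phi\in A[x]$ is
monic of degree $9$ \cite[Exercise 3.7]{Silverman}. Taking square roots,
\[\langle3\rangle(z)=z^8\psi(z^{-2})\cdot\big(z^{18}\phi(z^{-2})\big)^{-1/2}.\]
The last factor is a unit of $A[[z]]$. By \eqref{hn}, the series
$3/\langle3\rangle(z)$ is therefore a unit multiple of $\sum h_nz^{2n}$, and its
coefficients generate $M$ over $A$.

\emph{The image.} Let $R'$ be the cofiber of the transfer
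$\tau'\colon B\Z/3\to S^0$. The map $\rho\colon B\Z/3\to B$ has a stable section,
and $\tau\rho=2\tau'$. This gives maps $R'\to R$ and $R\to R'$ which are units on
the bottom cell. So $E_\ast(R)$ and $E_\ast(R')$ have the same image in
$E_\ast\otimes\Q$.

The cofiber of $B\Z/3\to\CP$ is the Thom space $T$ of the cube of the canonical
line bundle, and its Thom class $U$ restricts to $[3](z)$. By Quillen's formula
\cite[\S4]{Quillen}, the class of $\tau'$ in the reduced $E$-cohomology of
$B\Z/3$ is the restriction of $\langle3\rangle(z)-3$. Hence $E\wedge R'$ is the
homotopy pushout of
\[E\xleftarrow{\ \langle3\rangle(z)-3\ }E\wedge\CP\longrightarrow E\wedge T .\]
Let $b_n$ and $w_n$, for $n\geq1$, be the bases of $E_\ast(\CP)$ and $E_\ast(T)$
dual to $z^n$ and $z^{n-1}U$. The left map sends $b_n$ to $d_n$. The right map
sends $b_n$ to $\sum_{m=1}^nd_{n-m}w_m$, and so is injective. Put
$w_0=-1\in E_\ast$. By the Mayer--Vietoris sequence, $E_\ast(R')$ is generated by
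$w_0,w_1,\dots$, subject to the relations expressed by
\[\langle3\rangle(z)\cdot\sum_{n\geq0}w_nz^n=-3 .\]
Its image in $E_\ast\otimes\Q$ is thus generated by the coefficients of
$3/\langle3\rangle(z)$, and equals $E_\ast\otimes_AM$.

\emph{Injectivity.} As $E_\ast$ is torsion free, it injects into $E_\ast(R)$, with
quotient $E_\ast(\Sigma B)$. We therefore have a surjection
$E_\ast(\Sigma B)\to E_\ast\otimes_A(M/A)$, and must show that it is injective.
The homology of $\Sigma B$ is $\Z/3$ in degrees $4,8,12,\dots$ and zero
otherwise. So the skeletal filtration of the source has associated graded
$\bigoplus_{n\geq1}\Sigma^{4n}E_\ast/3$, everything being in even degrees. By
Lemma \ref{Resolution}, the target has a filtration with the same associated
graded. In each degree, source and target are finite groups of the same order.
\end{proof}

\begin{thm}\label{tmfR}
The edge map is an isomorphism of $\tmf_\ast$-modules
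\[\tmf_\ast(R)\cong N=\bigoplus_{j,i}\Z_{(3)}[\Delta]\,\theta_{j,i}
\ \subset\ \Q[c_4,c_6].\]
Under it, the bottom cell induces the composite
$\tmf_\ast\xrightarrow{e}\MF\subset N$.
\end{thm}

\begin{proof}
By Lemma \ref{FR} and Proposition \ref{Cohomology}, the $E_2$ term of the
spectral sequence in (A) consists of $N$ on the $0$-line. The last statement is
the naturality of $e$.
\end{proof}

\begin{remark}
The rules \eqref{rules} give
\[c_4\theta_{2,0}\equiv\lambda(p^2s^3)\equiv\lambda(q^4s)
\equiv-\Delta\theta_{0,1}\not\equiv0\pmod{3N}.\]
On the other hand, $c_4$ acts as zero on $\Z_3[c_4/3,c_6/27]$ modulo $3$. So the
completion of $\tmf_\ast(R)$ is not isomorphic to that ring as a
$\tmf_\ast$-module, although the underlying graded groups are isomorphic. This is
the correction to \cite[Theorem 4.4]{Hill} mentioned in the introduction. The
first few generators show where the two lattices part:
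\[\theta_{0,1}=\frac{c_4}{24},\qquad\theta_{1,0}=\frac{c_6}{432},\qquad
\theta_{2,0}=\Big(\frac{c_6}{216}\Big)^2+\frac{\Delta}{48}.\]
\end{remark}

\section{The $\tmf$ Homology of $B\Sigma_3$}\label{BSig}

In the bases of Proposition \ref{Cohomology}, the inclusion $\MF\subset N$ is
diagonal. It remains to insert this into the long exact sequence of
\eqref{cofiber}.

\begin{thm}[Hill]\label{Main}
Let $G_n$ be the cokernel of $\tmf_n\to\tmf_n(R)$. There is a short exact
sequence
\[0\to G_n\to\tmf_n(\Sigma B\Sigma_3)\xrightarrow{\ \partial\ }
\widehat{\tmf}_{n-1}\to0,\]
and it splits as a sequence of groups. If $n=24k+12j+8i$ with $j<2$ and $i<3$,
then
\[G_n\cong\begin{cases}
\Z/3\oplus\bigoplus_{m=1}^k\Z/3^{6m}&\text{if $i=j=0$ and $3\nmid k$},\\[2pt]
\bigoplus_{m=0}^k\Z/3^{6m+3j+i}&\text{otherwise},
\end{cases}\]
and $G_n=0$ for all other $n$. Multiplication by $\alpha$ carries the lift of
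$\beta^2\in\widehat{\tmf}_{20}$ to a generator of the summand $\Z/3$ of $G_{24}$,
namely the class of $\pm\Delta$.
\end{thm}

\begin{proof}
By Theorem \ref{tmfR}, the map $\tmf_\ast\to\tmf_\ast(R)$ has kernel
$\widehat{\tmf}_\ast$ and image $L$. This gives the exact sequence, with
$G=N/L$.

\emph{The groups.} By (B), $L$ contains $3\MF$ and $L/3\MF$ is spanned by basis
monomials. Proposition \ref{Cohomology}(2) then shows that $L$ has the basis
\[\epsilon\,\Delta^kf_{j,i}=\epsilon\,3^{3j+i}\cdot\Delta^k\theta_{j,i},\]
where $\epsilon=3$ if $i=j=0$ and $3\nmid k$, and $\epsilon=1$ otherwise. So $G$
is the direct sum of cyclic groups of order $\epsilon\,3^{3j+i}$ generated by the
$\Delta^k\theta_{j,i}$. The degree of each generator can be written uniquely as
$24k+12j+8i$ with $j<2$ and $i<3$, and the generators of that degree are the
$\Delta^{k-m}\theta_{j+2m,i}$ for $0\leq m\leq k$. This is the stated formula.

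\emph{The splitting.} If $24\mid n$, then $\widehat{\tmf}_{n-1}=0$ and there is
nothing to prove. Otherwise $L_n=\MF_n$, so $G_n=(N/\MF)_n$. Consider the exact
sequence
\begin{equation}\label{zeroline}
0\to N/\MF\to H^0(M/A)\to H^1(A)\to0 .
\end{equation}
By \eqref{hn} we have $a_2/3\in M$, and translation sends this element to
$a_2/3+r$. Hence $\Delta^ka_2/3$ is an element of order $3$ in $H^0(M/A)$ that
lifts the basis element $\Delta^k[r]$ of $H^1(A)$. So \eqref{zeroline} splits.
Composing $e\colon\tmf_n(\Sigma B)\to H^0(M/A)_n$ with a retraction onto
$(N/\MF)_n$ gives, by naturality of $e$, a left inverse to the inclusion of
$G_n$.

\emph{The hidden extension.} Since $G_{21}=0$, there is a unique
$v\in\tmf_{21}(\Sigma B)$ with $\partial v=\beta^2$. The product $\alpha v$ lies
in $\tmf_{24}(\Sigma B)=G_{24}$, and $e(\alpha v)=0$ because $e(\alpha)=0$. The
kernel of $e$ on $G_{24}$ is $(\MF/L)_{24}$, which is the summand $\Z/3$ generated
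by $\Delta$. So we need only show that $\alpha v\neq0$.

Let $Y=S^0\cup_{\alpha_1}e^4$. As $C/Y=S^8$ and $\tmf_{17}=0$, the group
$\tmf_{24}(Y)$ injects into $\tmf_{24}(C)$, and is torsion free by (C). Suppose
that $\alpha v=0$. Then $v$ is the image, under the collapse $Y\to S^4$, of some
$v'\in\tmf_{25}(\Sigma B\wedge Y)$. This is a torsion group, so
$\partial v'\in\tmf_{24}(Y)$ is zero. But the collapse sends $\partial v'$ to
$\pm\partial v=\pm\beta^2\neq0$, a contradiction.
\end{proof}

\end{document}
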